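\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sh}{\operatorname{Sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The number of subpowers of a finite algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite algebra with at least two elements, and let $s_A(n)$ be the logarithm of the number of subalgebras of $A^n$. Berman, Idziak, Markovi\'c, McKenzie, Valeriote and Willard proved that $s_A(n)$ is polynomially bounded exactly when $A$ has a $k$-edge term for some $k$. For the least such $k$, they placed $s_A(n)$ between constant multiples of $n^{k-1}$ and $n^k$.

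We close this gap by showing that $s_A(n)$ has order $n^{k-1}$ whenever $k\ge3$. Hence $s_A(n)$ always grows like $n\log n$, like an integer power of $n$, or exponentially. The main step is to prove that at most $2^{O(n^2)}$ subalgebras of $A^n$ have prescribed projections onto all sets of fewer than $k$ coordinates.

We also obtain an asymptotic formula in every polynomially bounded case other than the quadratic one. Finally, we show that one plus the Shannon capacity of any graph occurs as an exponential growth rate. In particular, this rate can be irrational.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a finite algebra, that is, a finite set with an arbitrary family of finitary operations. We assume that $|A|\ge2$. A \emph{subpower} of $A$ is a subalgebra of a direct power $A^n$. We write $\Sub(A^n)$ for the set of these subalgebras and put
\[
 s_A(n):=\log_2|\Sub(A^n)|.
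\]
For a group or a ring, this function counts the subgroups or subrings of the direct powers. In general it has the following two interpretations.
\begin{enumerate}
\item If the operations of $A$ are the polymorphisms of a finite relational structure, then the non-empty subpowers are the non-empty relations definable in that structure by primitive positive formulas \cite{BKKR,Geiger}. Thus $s_A(n)$ measures the expressive power of a constraint language. It was studied from this point of view by Chen \cite{Chen}.
\item Up to rounding, $s_A(n)$ is the least number of bits with which all subalgebras of $A^n$ can be encoded. Short encodings of subpowers underlie the algorithms for constraint satisfaction and learning in \cite{BD,IMMVW}.
\end{enumerate}

\subsection{On the growth of $s_A(n)$}

\subsubsection{\textbf{Examples}}
If $A$ is the two-element Boolean algebra, then the subalgebras of $A^n$ correspond to the partitions of an $n$-element set, and $s_A(n)\sim n\log_2 n$. If $A$ is the group of order two, then $s_A(n)\sim n^2/4$. If $A$ has a $k$-ary near-unanimity term, then every subpower is determined by its projections onto sets of fewer than $k$ coordinates \cite{BP}, and so $s_A(n)=O(n^{k-1})$. If $A$ has no operations, then $s_A(n)=|A|^n$.

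\subsubsection{\textbf{Edge terms}}
The boundary between polynomial and exponential growth was found by Berman, Idziak, Markovi\'c, McKenzie, Valeriote and Willard.

\begin{definition}[{\cite{BIMMVW}}]
Let $k\ge2$. A \emph{$k$-edge term} of $A$ is a term $e$ in $k+1$ variables such that $A$ satisfies
\[
 e(y,y,x,x,\ldots,x)=e(y,x,y,x,\ldots,x)=x,
\]
as well as $e(x,\ldots,x,y,x,\ldots,x)=x$ whenever the single $y$ is in one of the positions $4,\ldots,k+1$. We denote by $\kappa(A)$ the least $k$ for which $A$ has a $k$-edge term, and set $\kappa(A)=\infty$ if there is none.
\end{definition}

Up to the order of the variables, a $2$-edge term is a Mal'tsev term, so groups and rings have $\kappa(A)=2$. A $k$-ary near-unanimity term yields a $k$-edge term.

\begin{theorem}[{\cite{BIMMVW}}]\label{thm: known}
If $\kappa(A)=\infty$, then $s_A(n)$ grows exponentially. If $\kappa(A)=k<\infty$, then there are constants $c_1,c_2>0$ such that
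\[
 c_1n^{k-1}\le s_A(n)\le c_2n^k\qquad\text{for all large }n.
\]
\end{theorem}

\subsubsection{\textbf{The exact order}}
The two bounds in Theorem~\ref{thm: known} differ by a factor of $n$. The upper bound comes from generating each subpower by $O(n^{k-1})$ tuples, each of which takes $O(n)$ bits to write down. For $k=2$ this bound is attained by every non-trivial finite group. That case is understood: the order of $s_A(n)$ is $n\log n$ if $A$ generates a congruence distributive variety, and $n^2$ otherwise; see \cite{BIMMVW}.

For $k\ge3$, the lower bound is attained by the algebras with a $k$-ary near-unanimity term. A general algebra with an edge term can combine the behavior of such an algebra with that of a group. To our knowledge, $O(n^k)$ has remained the best general upper bound. It serves, for instance, as the benchmark for the length of primitive positive definitions in \cite{BK}.

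\begin{question}\label{question: order}
What is the order of $s_A(n)$ when $3\le\kappa(A)<\infty$? Which polynomially bounded orders of growth occur for finite algebras?
\end{question}

\subsubsection{\textbf{The structure of subpowers}}
Kearnes and Szendrei \cite{KS} showed that, in the presence of a $k$-edge term, the meet irreducible subpowers that depend on at least $k$ coordinates have a rectangularity property familiar from groups. Bulatov, Mayr and Szendrei \cite{BMS} developed this into a structure theorem for arbitrary subpowers and applied it to the membership problem. These two papers and \cite{BIMMVW} are the earlier work closest to ours.

\subsection{Results}

Our main theorem answers Question~\ref{question: order}.

\begin{theorem}\label{thm: main}
Suppose that $\kappa(A)=k$ with $3\le k<\infty$. Then
\[
 s_A(n)=\Theta(n^{k-1}).
\]
If $k\ge4$, then there is a constant $\gamma(A)>0$ such that
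\[
 s_A(n)\sim\gamma(A)\binom{n}{k-1}\qquad(n\to\infty).
\]
\end{theorem}

We deduce it from the following estimate, in which the exponent of $n$ does not depend on $k$.

\begin{theorem}\label{thm: fibres}
Suppose that $A$ has a $k$-edge term. There is a constant $c$, depending only on $|A|$, such that for every $n\ge1$ at most $2^{cn^2}$ subalgebras of $A^n$ have prescribed projections onto all sets of fewer than $k$ coordinates.
\end{theorem}

The subspaces of $\mathbb F_2^n$ show that $n^2$ cannot be replaced by a function of smaller order.

As is customary in subgroup growth, we count along chains of maximal subalgebras. In Section~\ref{sec: maximal} we use the argument of Kearnes and Szendrei to describe each step of such a chain by a homomorphism to an algebra with at most $|A|$ elements. The relevant chains have length $O(n)$. The source of the homomorphism may need far more than $n$ generators, so counting the images of generators is too wasteful. In Section~\ref{sec: congruences} we use the modularity of its congruence lattice to show that there are nevertheless only $2^{O(n)}$ homomorphisms. Theorems~\ref{thm: main} and~\ref{thm: fibres} are proved in Section~\ref{sec: counting}.

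In Section~\ref{sec: Maltsev} we determine the leading constant for the algebras of slowest growth. Let $w(A)$ be the largest number of upper covers that an element of the congruence lattice of a subalgebra of $A$ can have. This is a positive integer.

\begin{theorem}\label{thm: arithmetical}
If $\kappa(A)=2$ and $A$ generates a congruence distributive variety, then
\[
 s_A(n)=w(A)\,n\log_2n+O(n\log\log n).
\]
\end{theorem}

Together with the cases known from \cite{BIMMVW}, whose short proofs we include, these results give the complete list of growth types.

\begin{corollary}\label{coro: classification}
For every finite algebra $A$ with at least two elements, the growth of $s_A(n)$ is given by the following table.
\[
\begin{array}{l|l}
 \text{condition on }A&s_A(n)\\ \hline
 \kappa(A)=2,\ \text{congruence distributive variety}&(w(A)+o(1))\,n\log_2n\\[2pt]
 \kappa(A)=2,\ \text{variety not congruence distributive}&\Theta(n^2)\\[2pt]
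 \kappa(A)=3&\Theta(n^2)\\[2pt]
 4\le\kappa(A)<\infty&(\gamma(A)+o(1))\binom{n}{\kappa(A)-1}\\[2pt]
 \kappa(A)=\infty&2^{\Theta(n)}
\end{array}
\]
In particular, for every integer $d\ge2$ the following are equivalent: $s_A(n)=O(n^d)$; $s_A(n)=o(n^{d+1})$; $A$ has a $(d+1)$-edge term.
\end{corollary}

Thus the degree of polynomial growth is always an integer. In Section~\ref{sec: exponential} we show that the rate of exponential growth need not be. We write $\Sh(G)$ for the Shannon capacity of a graph $G$.

\begin{theorem}\label{thm: Shannon}
For every graph $G$ with $m\ge1$ vertices there is an algebra $A_G$, with $m+1$ elements and one ternary operation, such that
\[
 \lim_{n\to\infty}s_{A_G}(n)^{1/n}=1+\Sh(G).
\]
In particular, there is a six-element algebra for which this limit is $1+\sqrt5$.
\end{theorem}

We do not determine whether $s_A(n)/n^2$ always converges in the quadratic case, or whether $s_A(n)^{1/n}$ always converges in the exponential case.

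\subsection*{Notation}
\begin{center}
\begin{tabular}{@{}ll}
 $[n]$& The set $\{1,\ldots,n\}$.\\
 $x_I$, $R_I$& The projections of $x\in A^n$ and $R\subseteq A^n$ onto the coordinates in $I$.\\
 $S\le T$& $S$ is a subalgebra of $T$.\\
 $\Con T$& The congruence lattice of $T$.\\
 $c/\theta$& The class of $c$ modulo the congruence $\theta$.
\end{tabular}
\end{center}
We put $a=|A|$, and all logarithms are to base $2$. The empty set counts as a subalgebra when there are no nullary operations. The \emph{index} of a congruence is its number of classes. A \emph{section} of an algebra is a quotient $C/\theta$ of a non-empty subalgebra $C$. Implied constants may depend on $A$.

\section{Maximal subalgebras of a subpower}\label{sec: maximal}

In \S\ref{sec: preliminaries} we state the facts on edge terms that we need. In \S\ref{sec: equalizers} we describe the maximal subalgebras that cannot be detected on fewer than $k$ coordinates, and in \S\ref{sec: chains} we bound the length of chains of such subalgebras. This section adapts arguments from \cite{BIMMVW} and \cite{KS} to the form required for counting.

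\subsection{Preliminaries on edge terms}\label{sec: preliminaries}

\begin{proposition}[{\cite{BIMMVW} for (a) and (b), \cite{KS} for (c)}]\label{prop: edge terms}
Let $k\ge2$, and let $F$ be the free algebra on $\{x,y\}$ in the variety generated by $A$.
\begin{enumerate}[(a)]
\item $A$ has a $k$-edge term if and only if $(x,\ldots,x)$ lies in the subalgebra of $F^k$ generated by the other $2^k-1$ elements of $\{x,y\}^k$.
\item If $A$ has a $k$-edge term, then it generates a congruence modular variety.
\item If $A$ has a $k$-edge term, then it has a term $P$ in $3+k$ variables satisfying
\begin{align}
 P(x,x,y;\,z,y,\ldots,y)&=y,\label{eq: P1}\\
 P(y,x,x;\,y,\ldots,y,z,y,\ldots,y)&=y,\label{eq: P2}
\end{align}
where in \eqref{eq: P2} the variable $z$ may be in any one of the positions $2,\ldots,k$ after the semicolon.
\end{enumerate}
\end{proposition}

Part (a) is the equivalence of edge terms and cube terms. The term in (c) is called a $(1,k-1)$-parallelogram term.

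\begin{definition}
A subset $Q$ of a product $B\times A$ is \emph{rectangular} if
\[
 (v,b),\ (u,b),\ (u,c)\in Q\quad\Longrightarrow\quad(v,c)\in Q.
\]
\end{definition}

The next statement is a standard form of Goursat's lemma.

\begin{lemma}\label{lem: Goursat}
Let $Q\le B\times A$ be non-empty and rectangular, with projections $B'\le B$ and $C\le A$. There are a congruence $\theta$ of $C$ and a surjective homomorphism $\varphi\colon B'\to C/\theta$ such that
\[
 Q=\{(u,c)\in B'\times C:\varphi(u)=c/\theta\}.
\]
\end{lemma}
\begin{proof}
Let $\theta$ consist of the pairs $(b,c)$ for which $(u,b),(u,c)\in Q$ for some $u$. This is a reflexive and symmetric subalgebra of $C^2$. Rectangularity says that if $(v,b)\in Q$ and $(b,c)\in\theta$, then $(v,c)\in Q$. Hence $\theta$ is transitive, and for each $v\in B'$ the set $\varphi(v):=\{c:(v,c)\in Q\}$ is a full class of $\theta$. The map $\varphi$ is surjective by the definition of $C$, and it is a homomorphism because $Q$ is a subalgebra.
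\end{proof}

\subsection{Maximal subalgebras as equalizers}\label{sec: equalizers}

For the rest of this section, $A$ has a $k$-edge term.

\begin{definition}
The \emph{profile} of $R\le A^n$ is the family of projections $R_I$, where $I\subseteq[n]$ and $|I|<k$.
\end{definition}

\begin{proposition}\label{prop: equalizer}
Let $T\le A^n$, and let $S$ be a maximal proper subalgebra of $T$ with the same profile as $T$. There are an index $j\in[n]$, a section $C/\theta$ of $A$ with $T_{\{j\}}\subseteq C$, and a homomorphism $\varphi\colon T\to C/\theta$ that depends only on the first $j-1$ coordinates, such that
\[
 S=\{x\in T:\varphi(x)=x_j/\theta\}.
\]
\end{proposition}
\begin{proof}
Choose $t\in T\setminus S$, and let $J\subseteq[n]$ be minimal subject to $t_J\notin S_J$. Since the profiles agree, $|J|\ge k$. By minimality, for each $i\in J$ there is a tuple $s^i\in S_J$ that agrees with $t_J$ outside the coordinate $i$. Put $j=\max J$ and $J'=J\setminus\{j\}$.

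The subalgebra $\{x\in T:x_{J'}\in S_{J'}\}$ contains $S$ and $t$, so it equals $T$. Using also the equality of the profiles, we get
\begin{equation}\label{eq: same projections}
 T_{J'}=S_{J'}\qquad\text{and}\qquad T_{\{j\}}=S_{\{j\}}.
\end{equation}
Let $Q\le A^J$ be maximal subject to $S_J\subseteq Q$ and $t_J\notin Q$. The subalgebra $\{x\in T:x_J\in Q\}$ contains $S$ but not $t$, and therefore
\begin{equation}\label{eq: S from Q}
 S=\{x\in T:x_J\in Q\}.
\end{equation}

We claim that $Q$ is rectangular as a subset of $A^{J'}\times A$. Suppose that $(v,b),(u,b),(u,c)\in Q$ and $(v,c)\notin Q$. By the maximality of $Q$, there are a term $g$ and elements $q_1,\ldots,q_l\in Q$ with
\[
 t_J=g\bigl((v,c),q_1,\ldots,q_l\bigr).
\]
The map $x\mapsto g(x,q_1,\ldots,q_l)$ acts on each coordinate separately and sends $Q$ into $Q$. After applying it to our four tuples, we may assume that $(v,c)=t_J$. Choose distinct $i_2,\ldots,i_k\in J'$ and consider
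\[
 z=P\bigl((v,b),(u,b),(u,c);\ s^j,s^{i_2},\ldots,s^{i_k}\bigr)\in Q.
\]
By \eqref{eq: P1}, we have $z_j=P(b,b,c;s^j_j,c,\ldots,c)=c$. In a coordinate $i\in J'$, the first four arguments of $P$ are $v_i,u_i,u_i,v_i$, and at most one of the remaining arguments differs from $v_i$. Thus $z_i=v_i$ by \eqref{eq: P2}. We conclude that $t_J=z\in Q$, a contradiction.

Apply Lemma~\ref{lem: Goursat} to $Q$, and let $\varphi_0\colon Q_{J'}\to C/\theta$ be the resulting homomorphism. By \eqref{eq: same projections}, we have $T_{J'}\subseteq Q_{J'}$ and $T_{\{j\}}\subseteq C$. By \eqref{eq: S from Q}, the map $\varphi(x)=\varphi_0(x_{J'})$ has the required properties.
\end{proof}

\subsection{Chains with a fixed profile}\label{sec: chains}

For $R\le A^n$ and $j\in[n]$, the set of \emph{forks} of $R$ at $j$ is
\[
 F_j(R)=\{(x_j,y_j):x,y\in R,\ x_{[j-1]}=y_{[j-1]}\}\subseteq A^2.
\]
The following lemma is a consequence of the representation theorem of \cite{BIMMVW}. It also follows quickly from Proposition~\ref{prop: equalizer}.

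\begin{lemma}\label{lem: chains}
If $R\subsetneq T$ are subalgebras of $A^n$ with the same profile, then $F_j(R)\subsetneq F_j(T)$ for some $j$. Consequently, a chain of subalgebras of $A^n$ with a common profile has at most $a^2n$ strict inclusions.
\end{lemma}
\begin{proof}
Let $m$ be least with $R_{[m]}\ne T_{[m]}$. Projecting onto $[m]$ preserves the hypotheses and the forks at $m$, so we may assume that $m=n$. Choose a maximal proper subalgebra $S$ of $T$ containing $R$. Then $S$ has the same profile as $T$, and $S_{[n-1]}=T_{[n-1]}$. Let $j$, $\theta$ and $\varphi$ be as in Proposition~\ref{prop: equalizer}.

Choose $t\in T\setminus S$ and $s\in S$ with $s_{[n-1]}=t_{[n-1]}$. Then $\varphi(s)=\varphi(t)$. As $s\in S$ and $t\notin S$, we must have $j=n$ and $(s_n,t_n)\notin\theta$. Hence $F_n(T)\not\subseteq\theta$. On the other hand, the description of $S$ gives $F_n(R)\subseteq F_n(S)\subseteq\theta$.

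The last assertion follows because $\sum_j|F_j(R)|$ is an integer between $0$ and $a^2n$.
\end{proof}

\section{Counting congruences of bounded index}\label{sec: congruences}

In this section, $A$ generates a congruence modular variety. We show that a subalgebra of $A^n$ has only $2^{O(n)}$ congruences of index at most $a$, regardless of how many generators it needs.

\subsection{Diamonds in congruence lattices}

We use the following properties of the commutator in a congruence modular variety \cite[Chapters 4 and 5]{FM}.
\begin{enumerate}[label=(C\arabic*)]
\item The commutator $[\alpha,\beta]$ of two congruences distributes over joins in each variable, and $[\alpha,\beta]\le\alpha\wedge\beta$.
\item There is a ternary term $d$ satisfying $d(x,x,y)=y$ such that $(d(x,y,y),x)\in[\theta,\theta]$ whenever $\theta$ is a congruence and $(x,y)\in\theta$.
\item If $[\theta,\theta]=0$, then $d$ is a homomorphism on the algebra of triples whose entries lie in a single class of $\theta$.
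\end{enumerate}

The next lemma is standard in commutator theory; compare \cite{Gumm}.

\begin{lemma}\label{lem: diamond}
Let $\alpha,\beta,\gamma$ be congruences of a finite algebra in a congruence modular variety. Suppose that any two of them have meet $\nu$ and join $\theta$. Then $[\theta,\theta]\le\nu$, and $\alpha,\beta,\gamma$ have the same index.
\end{lemma}
\begin{proof}
By (C1),
\[
 [\theta,\theta]=[\alpha\vee\beta,\alpha\vee\gamma]\le\alpha\vee(\beta\wedge\gamma)=\alpha.
\]
In the same way $[\theta,\theta]\le\beta$, and so $[\theta,\theta]\le\nu$.

If $(x,y)\in\alpha$ and $(y,z)\in\beta$, then (C2) shows that $d(x,y,z)$ is congruent to $x$ modulo $\beta$ and to $z$ modulo $\alpha$. Thus $\alpha$ and $\beta$ permute. For each class $X$ of $\theta$, the natural map $X/\nu\to X/\alpha\times X/\beta$ is therefore bijective. The same holds for the other two pairs, whence
\[
 |X/\alpha|\,|X/\beta|=|X/\alpha|\,|X/\gamma|=|X/\beta|\,|X/\gamma|.
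\]
It follows that $|X/\alpha|=|X/\beta|=|X/\gamma|$. Now sum over $X$.
\end{proof}

\subsection{Congruences and homomorphisms of a subpower}

\begin{lemma}\label{lem: length}
If $T\le A^n$ is non-empty, then $\Con T$ has length at most $(a-1)n$.
\end{lemma}
\begin{proof}
Let $\eta_i$ be the kernel of the projection of $T$ onto the coordinate $i$. Put $\rho_0=T^2$ and $\rho_i=\rho_{i-1}\wedge\eta_i$, so that $\rho_n$ is the equality relation. By modularity, the interval from $\rho_i$ to $\rho_{i-1}$ is isomorphic to the interval from $\eta_i$ to $\eta_i\vee\rho_{i-1}$. The latter has length at most $a-1$, since $\eta_i$ has index at most $a$. The result follows because all maximal chains of a finite modular lattice have the same length.
\end{proof}

\begin{proposition}\label{prop: congruences}
Let $b$ be the number of partitions of a set with $a^2$ elements. A non-empty subalgebra $T$ of $A^n$ has at most $(b+1)^{(a-1)^2n}$ congruences of index at most $a$.
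\end{proposition}
\begin{proof}
Put $h=(a-1)n$. Fix $\theta\in\Con T$, and let $\mathcal C$ be the set of lower covers of $\theta$ that have index at most $a$. We first prove that
\begin{equation}\label{eq: lower covers}
 |\mathcal C|+1\le(b+1)^h.
\end{equation}

Set $\mu_0=\theta$. As long as possible, choose $\alpha_i\in\mathcal C$ with $\alpha_i\not\ge\mu_{i-1}$ and put $\mu_i=\mu_{i-1}\wedge\alpha_i$. By Lemma~\ref{lem: length}, this process stops after $\ell\le h$ steps. Let
\[
 \mathcal C_i=\{\gamma\in\mathcal C:\gamma\ge\mu_i\},
\]
so that $\emptyset=\mathcal C_0\subseteq\mathcal C_1\subseteq\cdots\subseteq\mathcal C_\ell=\mathcal C$.

Suppose that $\gamma\in\mathcal C_i\setminus\mathcal C_{i-1}$ and $\gamma\ne\alpha_i$. Define
\[
 \nu=\alpha_i\wedge\gamma,\qquad\delta=\nu\vee\mu_{i-1}.
\]
Since $\alpha_i$ and $\gamma$ are distinct lower covers of $\theta$, the interval from $\nu$ to $\theta$ has length two. We have $\mu_i\le\nu\le\alpha_i$, so the modular law gives
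\begin{equation}\label{eq: modular law}
 \alpha_i\wedge\delta=\nu\vee(\alpha_i\wedge\mu_{i-1})=\nu\vee\mu_i=\nu.
\end{equation}
In particular, $\delta\ne\theta$. Moreover, $\delta$ lies above $\mu_{i-1}$, while $\nu$, $\alpha_i$ and $\gamma$ do not. Hence $\alpha_i,\gamma,\delta$ are three distinct elements strictly between $\nu$ and $\theta$. They are all lower covers of $\theta$, and any two of them have meet $\nu$ and join $\theta$. By Lemma~\ref{lem: diamond}, the index of $\delta$ equals that of $\alpha_i$. Therefore $\delta\in\mathcal C_{i-1}$.

By \eqref{eq: modular law}, the congruence $\gamma$ lies above $\alpha_i\wedge\delta$, which has index at most $a^2$. Each $\delta\in\mathcal C_{i-1}$ thus arises from at most $b$ congruences $\gamma$. Taking $\alpha_i$ and the members of $\mathcal C_{i-1}$ into account, we obtain
\[
 |\mathcal C_i|+1\le(b+1)|\mathcal C_{i-1}|+2\le(b+1)\bigl(|\mathcal C_{i-1}|+1\bigr).
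\]
This proves \eqref{eq: lower covers}.

Every congruence of index at most $a$ is reached from $T^2$ in $a-1$ moves, each of which either stays in place or passes to a lower cover of index at most $a$. By \eqref{eq: lower covers}, there are at most $(b+1)^h$ choices for each move.
\end{proof}

\begin{corollary}\label{coro: homomorphisms}
If $T\le A^n$ is non-empty and $D$ is a section of $A$, then there are at most $a!\,(b+1)^{(a-1)^2n}$ homomorphisms $T\to D$.
\end{corollary}
\begin{proof}
A homomorphism is determined by its kernel, which has index at most $a$, and by an injection of the set of classes of the kernel into $D$.
\end{proof}

\section{Enumeration of subpowers}\label{sec: counting}

We first count the subpowers with a given profile. We then recall the lower bound of \cite{BIMMVW} and count the profiles themselves.

\subsection{Subpowers with a given profile}

\begin{proof}[Proof of Theorem~\ref{thm: fibres}]
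The number of sections of $A$ is bounded in terms of $a$. By Proposition~\ref{prop: edge terms}(b), the results of Section~\ref{sec: congruences} apply to $A$. Proposition~\ref{prop: equalizer} and Corollary~\ref{coro: homomorphisms} therefore give a constant $K\ge1$, depending only on $a$, such that every $T\le A^n$ has at most $K^n$ maximal proper subalgebras with the same profile as $T$.

Let $(U_I)_{|I|<k}$ be the profile of some subalgebra of $A^n$, and put
\[
 U=\{x\in A^n:x_I\in U_I\text{ whenever }|I|<k\}.
\]
This is a subalgebra of $A^n$ that depends only on the profile. If $R$ has the given profile, then $R\le U$, and every subalgebra between $R$ and $U$ has that profile as well. Choose an unrefinable chain
\[
 U=T_0\supsetneq T_1\supsetneq\cdots\supsetneq T_l=R
\]
of subalgebras. By Lemma~\ref{lem: chains}, we have $l\le a^2n$. Given $T_{i-1}$, either the chain stops or there are at most $K^n$ choices for $T_i$. The number of possibilities for $R$ is thus at most
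\[
 (K^n+1)^{a^2n}\le(K+1)^{a^2n^2}.\qedhere
\]
\end{proof}

\subsection{A lower bound}

The map $R\mapsto R\times A$ shows that $s_A(n)$ is non-decreasing. If $D$ is a section of $A^m$, then taking preimages embeds $\Sub(D^n)$ in $\Sub(A^{mn})$. Hence
\begin{equation}\label{eq: sections}
 s_D(n)\le s_A(mn).
\end{equation}

\begin{lemma}[{cf.\ \cite{BIMMVW}}]\label{lem: lower bound}
Let $r\ge2$. If $A$ has no $r$-edge term, then
\[
 s_A(n)\ge\left\lfloor\frac{n}{ra^2}\right\rfloor^r.
\]
\end{lemma}
\begin{proof}
Let $F\le A^{a^2}$ be the free algebra on $\{x,y\}$ in the variety generated by $A$, and let $m\ge1$. For $e\in[m]^r$, define $z^e\in F^{[r]\times[m]}$ by
\[
 z^e_{(i,v)}=\begin{cases}x&\text{if }v=e_i,\\ y&\text{otherwise.}\end{cases}
\]
The projection onto the coordinates $(1,e_1),\ldots,(r,e_r)$ sends $z^e$ to $(x,\ldots,x)$, and it sends each $z^{e'}$ with $e'\ne e$ to a different element of $\{x,y\}^r$. By Proposition~\ref{prop: edge terms}(a), no $z^e$ lies in the subalgebra generated by the others. Distinct subsets of $\{z^e:e\in[m]^r\}$ therefore generate distinct subalgebras, and $s_F(rm)\ge m^r$. Now use \eqref{eq: sections} and the monotonicity of $s_A$.
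\end{proof}

\subsection{The case $3\le\kappa(A)<\infty$}

We use Shearer's inequality \cite{CGFS} in the following form. Let $X$ be a non-empty finite set of functions on a finite set $E$. If $E_1,\ldots,E_n\subseteq E$ cover every element of $E$ at least $l$ times, then
\[
 |X|^l\le\prod_{i=1}^n\bigl|\{f|_{E_i}:f\in X\}\bigr|.
\]
Its application below is the usual argument for hereditary properties of hypergraphs; see \cite{BT}.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $r=k-1$. For $n\ge r$, the profile of $R\le A^n$ is determined by the function $I\mapsto R_I$ on the $r$-element subsets of $[n]$. Let $p(n)$ be the logarithm of the number of such functions. Then $p(n)\le s_A(r)\binom nr$, and Theorem~\ref{thm: fibres} gives
\begin{equation}\label{eq: s and p}
 p(n)\le s_A(n)\le p(n)+cn^2.
\end{equation}
Since $r\ge2$, we obtain $s_A(n)=O(n^r)$. The algebra $A$ has no $r$-edge term, so Lemma~\ref{lem: lower bound} gives the matching lower bound.

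Now let $n>r$. The restriction of $I\mapsto R_I$ to the $r$-element subsets of $[n]\setminus\{i\}$ is the function associated with the subpower $R_{[n]\setminus\{i\}}$. Every $r$-element subset of $[n]$ is contained in exactly $n-r$ of the sets $[n]\setminus\{i\}$. Shearer's inequality yields $(n-r)p(n)\le np(n-1)$, that is,
\[
 \frac{p(n)}{\binom nr}\le\frac{p(n-1)}{\binom{n-1}{r}}.
\]
Hence $p(n)/\binom nr$ tends to a limit $\gamma(A)\ge0$. If $k\ge4$, then $r\ge3$, and \eqref{eq: s and p} shows that $s_A(n)/\binom nr$ has the same limit. This limit is positive by Lemma~\ref{lem: lower bound}.
\end{proof}

\section{Algebras with a Mal'tsev term}\label{sec: Maltsev}

We now treat the case $\kappa(A)=2$ and complete the classification. For a congruence $\tau$ of an algebra $D$, we denote by $D_\tau(m)$ the subalgebra of $D^m$ consisting of the tuples whose entries lie in a single class of $\tau$. Our lower bounds come from graphs of homomorphisms: if there are at least $M$ homomorphisms $D_\tau(m)\to D$, then the graphs of the homomorphisms $D_\tau(m)\to D^l$ give
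\begin{equation}\label{eq: graphs}
 s_D(m+l)\ge l\log M.
\end{equation}

\subsection{The congruence distributive case}

\begin{proof}[Proof of Theorem~\ref{thm: arithmetical}]
Put $w=w(A)$. We begin with the upper bound. Let $n\ge2$, let $R\le A^n$ be non-empty, and put $B=R_{[n-1]}$. The Mal'tsev term shows that $R\le B\times A$ is rectangular. By Lemma~\ref{lem: Goursat}, $R$ is determined by $B$, a section $C/\theta$ of $A$, and a surjective homomorphism $B\to C/\theta$. The kernel of this homomorphism has as many upper covers in $\Con B$ as $\theta$ has in $\Con C$, hence at most $w$.

In a finite distributive lattice, an element with $l$ upper covers is a meet of $l$ meet irreducible elements, and the number of meet irreducible elements is the length of the lattice. By Lemma~\ref{lem: length}, there are at most $(an)^w$ possible kernels. Thus
\[
 s_A(n)\le s_A(n-1)+w\log n+O(1),
\]
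and so $s_A(n)\le wn\log n+O(n)$.

For the lower bound, choose a section $D$ of $A$ such that $\Con D$ has $w$ atoms $\alpha_1,\ldots,\alpha_w$. Put
\[
 \tau=\bigvee_j\alpha_j,\qquad\beta_i=\bigvee_{j\ne i}\alpha_j.
\]
By distributivity, $\alpha_i\wedge\beta_i$ and $\bigwedge_i\beta_i$ are the equality relation.

We claim that for each $y\in D_\tau(w)$ there is a unique $z\in D$ with $(z,y_i)\in\beta_i$ for all $i$. Uniqueness is clear. For existence, start with $z=y_1$ and consider $i=2,\ldots,w$ in turn. Congruences of $D$ permute, so $\tau=\alpha_i\circ\beta_i$. We can therefore change $z$ within its class modulo $\alpha_i$ so that $(z,y_i)\in\beta_i$. This change preserves the class of $z$ modulo $\beta_j$ for every $j\ne i$, and the claim follows. Write $z=\mu(y)$. The graph of $\mu$ is a subalgebra, so $\mu\colon D_\tau(w)\to D$ is a homomorphism.

Each $e\in[m]^w$ now gives a homomorphism
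\[
 \mu_e\colon D_\tau(m)\to D,\qquad x\mapsto\mu(x_{e_1},\ldots,x_{e_w}).
\]
These homomorphisms are distinct. Indeed, suppose that $e_i\ne e'_i$, and choose $(u,v)\in\alpha_i$ with $u\ne v$. Let $x$ have entry $u$ in position $e_i$ and entry $v$ elsewhere. Modulo $\beta_i$ we have $\mu_e(x)\equiv u\not\equiv v\equiv\mu_{e'}(x)$.

By \eqref{eq: sections} and \eqref{eq: graphs}, we get $s_A(n)\ge w(n-m)\log m$ for $1\le m\le n$. Taking $m=\lceil n/\log n\rceil$ completes the proof.
\end{proof}

\subsection{The quadratic case and the classification}

\begin{lemma}[{cf.\ \cite{BIMMVW}}]\label{lem: quadratic}
If $\kappa(A)=2$ and the variety generated by $A$ is not congruence distributive, then $s_A(n)=\Theta(n^2)$.
\end{lemma}
\begin{proof}
For $k=2$ there are $2^{O(n)}$ profiles, so the upper bound follows from Theorem~\ref{thm: fibres}.

A variety is congruence distributive as soon as its free algebra on three generators has a distributive congruence lattice \cite{Jonsson}. In our case this free algebra is a subalgebra of $A^{a^3}$. Its congruence lattice is modular and not distributive, so it contains three distinct congruences as in Lemma~\ref{lem: diamond}. Factoring out their meet and applying that lemma, we obtain a section $D$ of $A^{a^3}$ with a non-trivial congruence $\tau$ such that $[\tau,\tau]=0$.

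Index the coordinates of $D_\tau(m+1)$ by $0,\ldots,m$. For $I\subseteq[m]$, define $\lambda_I\colon D_\tau(m+1)\to D$ recursively by
\[
 \lambda_\emptyset(x)=x_0,\qquad
 \lambda_I(x)=d\bigl(\lambda_{I\setminus\{i\}}(x),x_0,x_i\bigr)\quad\text{where }i=\max I.
\]
By induction, $\lambda_I(x)$ is congruent to $x_0$ modulo $\tau$, and $\lambda_I$ is a homomorphism by (C3). Choose $(u,v)\in\tau$ with $u\ne v$, and let $x$ have entry $u$ in position $i\in[m]$ and entry $v$ elsewhere. By (C2), $\lambda_I(x)$ equals $u$ if $i\in I$ and $v$ otherwise. We thus have $2^m$ distinct homomorphisms, and \eqref{eq: graphs} gives $s_D(2m+1)\ge m^2$. The lower bound follows from \eqref{eq: sections}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro: classification}]
The first four rows of the table are given by Theorem~\ref{thm: arithmetical}, Lemma~\ref{lem: quadratic} and Theorem~\ref{thm: main}. If $\kappa(A)=\infty$, then Lemma~\ref{lem: lower bound} with $r=\lfloor n/(2a^2)\rfloor$ gives $2^r\le s_A(n)\le a^n$ for large $n$. Finally, a $k$-edge term becomes a $(k+1)$-edge term when a dummy variable is appended. Hence $A$ has a $(d+1)$-edge term exactly when $\kappa(A)\le d+1$, and the last assertion can be read off from the table.
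\end{proof}

\section{Exponential growth and Shannon capacity}\label{sec: exponential}

Let $G$ be a graph with vertex set $V=\mathbb Z/m\mathbb Z$. We write $x\approx y$ if the vertices $x,y$ are equal or adjacent, and we use the same notation for tuples when it holds in every coordinate. A \emph{code} in $V^j$ is a subset containing no distinct $x,y$ with $x\approx y$. Let $N_j$ be the largest size of a code in $V^j$, with $N_0=1$. The Shannon capacity of $G$ is
\[
 \Sh(G)=\lim_{j\to\infty}N_j^{1/j}=\sup_{j\ge1}N_j^{1/j}\ge1.
\]

\begin{definition}
The algebra $A_G$ has underlying set $V\cup\{\infty\}$ and the single operation
\[
 f(x,y,z)=\begin{cases}
 x-y+z&\text{if }x,y,z\in V\text{ and }x\approx y,\\
 \infty&\text{otherwise.}
 \end{cases}
\]
For $x\in A_G^n$, put $\Supp(x)=\{i:x_i\in V\}$. We identify the tuples with support $I$ with the elements of the group $V^I$.
\end{definition}

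The support of $f(x,y,z)$ is contained in the supports of $x$, $y$ and $z$. We use this observation for the lower bound and the group structure for the upper bound.

\begin{lemma}\label{lem: Shannon lower}
For $0\le j\le n$, we have $s_{A_G}(n)\ge\binom njN_j$.
\end{lemma}
\begin{proof}
For each $j$-element set $I\subseteq[n]$, choose a code of size $N_j$ in $V^I$, and let $X$ be the union of these codes. Let $Z$ be the set of tuples whose support has fewer than $j$ elements. It suffices to show that $Y\cup Z$ is a subalgebra for every $Y\subseteq X$.

Suppose that $x,y,z\in Y\cup Z$ and $f(x,y,z)\notin Z$. Then $x,y,z$ belong to $Y$ and have a common support, and $x\approx y$ on that support. Since $x$ and $y$ lie in the same code, they are equal. Hence $f(x,y,z)=z\in Y$.
\end{proof}

\begin{lemma}\label{lem: Shannon upper}
Every subalgebra of $A_G^n$ is generated by at most $(1+\Sh(G))^n+2^{n+1}n\log m$ elements.
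\end{lemma}
\begin{proof}
Let $X$ be a generating set that is minimal under inclusion, and fix $I\subseteq[n]$. Choose a maximal family of disjoint two-element subsets $\{x^1,y^1\},\ldots,\{x^l,y^l\}$ of $X\cap V^I$ with $x^i\approx y^i$. The remaining elements of $X\cap V^I$ form a code, so
\[
 |X\cap V^I|\le\Sh(G)^{|I|}+2l.
\]

Put $v^i=x^i-y^i$. Then $f(x^i,y^i,z)=z+v^i$ for every $z\in V^I$. Suppose that $v^i$ lies in the subgroup generated by $v^1,\ldots,v^{i-1}$. As $V^I$ is finite, $v^i$ is a sum of these elements, with repetitions allowed. Then $x^i=y^i+v^i$ lies in the subalgebra generated by $y^i$ and the first $i-1$ pairs, contrary to the minimality of $X$. The subgroups $\langle v^1,\ldots,v^i\rangle$, for $0\le i\le l$, are therefore strictly increasing, and $l\le n\log m$. Summing over $I$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Shannon}]
Put $\sigma=\Sh(G)$. Since $1+\sigma\ge2$, Lemma~\ref{lem: Shannon upper} shows that every subalgebra of $A_G^n$ is generated by $O(n(1+\sigma)^n)$ of the $(m+1)^n$ tuples. Hence
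\[
 s_{A_G}(n)=O\bigl(n^2(1+\sigma)^n\bigr).
\]
For $0<\sigma'<\sigma$, there is a constant $c'>0$ with $N_j\ge c'(\sigma')^j$ for all $j$. Averaging the bounds of Lemma~\ref{lem: Shannon lower} over $j$ gives
\[
 s_{A_G}(n)\ge\frac1{n+1}\sum_{j=0}^n\binom njN_j\ge\frac{c'(1+\sigma')^n}{n+1}.
\]
Thus $s_{A_G}(n)^{1/n}\to1+\sigma$. The last assertion follows from Lov\'asz's theorem that the cycle of length five has Shannon capacity $\sqrt5$ \cite{Lovasz}.
\end{proof}

\end{document}
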